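# Cooperative Cognitive Networks: Rank-One Relaying Against Arbitrary Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Several multi-antenna cognitive base stations (CBSs) relay the signal of a primary user (PU) while serving their own cognitive users (CUs). Zheng, Song, Wong and Ottersten showed that the best amplify-and-forward (AF) matrices for this network have rank one. This paper compares that structure with all relaying codes, including nonlinear codes of any block length. Suppose that some code gives the PU $r_0$ bps/Hz. We show that a rank-one scheme, in which each CBS decodes if it can and amplifies otherwise, gives at least $\max\{(r_0-1)/2,\ r_0/8.1\}$ without increasing the joint transmit correlation matrix. This holds for all channels and all numbers of CBSs and antennas, and the factor $1/2$ is the best possible for any rank-one code. The cut-set bound cannot give this result. When the interference powers of different CBSs add, as in the original formulation, rank one loses nothing. In that case the worst-case ratio of capacity to the bursty AF rate is exactly $3.3607\ldots$.

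# I. Introduction

A cognitive system can earn access to licensed spectrum by relaying primary traffic. The relayed signal costs power and interferes with the CUs, so relaying and secondary beamforming have to be designed together. Zheng et al. [1] solved this problem for symbol-by-symbol linear relaying. Their Theorem 1 states that each optimal relaying matrix is a matched filter followed by one transmit beam. They also noted that the optimal cooperation scheme is unknown and might support a much higher rate.

For one transmitter and a single-antenna receiver, beamforming is known to be optimal under an interference constraint [2]. With several CBSs, the primary link becomes a Gaussian diamond network, for which Schein introduced bursty AF [3]. Niesen and Diggavi [4] showed that bursty AF is within a factor 14 of capacity for symmetric networks, and within $O(\log^4M)$ for $M$ arbitrary relays. In [5], the best single relay was shown to achieve half of the cut-set bound up to $O(\log M)$ bits. Partial decode-and-forward (DF) achieves that bound within $2\log M$ bits [6]. For recent converses with two relays and digital links, see [7].

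The approximations in [4]–[6] assume a separate power constraint at each relay, and their gaps for general channels grow with $M$. In a cognitive network the CBSs may have to cancel each other's signals at a CU, which constrains their *joint* correlation matrix.

## A. Aims and Contributions

We remove the assumption of linear relaying from [1, Theorem 1] and determine how much of its conclusion remains.

- Under any joint correlation constraint, a rank-one scheme achieves half of the capacity up to $0.5$ bps/Hz, and a constant fraction of it at all rates (Theorem 1). One second-order cone program (SOCP) computes the scheme.
- No rank-one code can guarantee more than half, even with three two-antenna CBSs (Theorem 2).
- Under the interference formula used in [1], the rank-one structure is exactly optimal among all codes (Theorem 3).
- Under that formula, we find the exact worst-case loss of linear relaying (Theorem 4). For the complex Gaussian diamond network, this replaces the factor $O(\log^4M)$ of [4] by the optimal constant.

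Choosing between decoding and amplifying at a relay is an established technique, see, e.g., [8]. Our contribution is the converse. It gives the receiver an auxiliary noisy observation, a device going back to Ozarow [9], and then extracts a beamformer from an arbitrary code.

## B. Notations

Boldface letters denote vectors and matrices, $\dagger$ is the conjugate transpose, $\mathsf{vec}$ stacks vectors, and $\preceq$ is the semidefinite order. The $j$-th diagonal $N\times N$ block of $\mathbf Q$ is $\mathbf Q_{jj}$. We write $\log$ for $\log_2$. For a random sequence $\mathbf v^n$, let $\langle\mathbf v\rangle=\frac1n\sum_{i=1}^n\mathsf E[\mathbf v(i)\mathbf v(i)^\dagger]$. We often use the Cauchy–Schwarz inequality in the form

$$\mathbf K\mathbf v\mathbf v^\dagger\mathbf K\preceq(\mathbf v^\dagger\mathbf K\mathbf v)\mathbf K\qquad(\mathbf K\succeq\mathbf 0).\tag{1}$$

# II. Network Model and Problem Formulation

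## A. The Network and Its Relaying Codes

The network is that of [1]. There are $M$ CBSs with $N$ antennas each, and all users have one antenna. In phase I, the primary base station (PBS) sends $s_0$ with average power at most $P_0$ on a fixed beam $\mathbf f$. The PU receives $\mathbf h_0^{p\dagger}\mathbf fs_0+n_1^p$, and $\mathsf{CBS}_j$ receives $\mathbf r_j=\mathbf g_js_0+\mathbf n_{sj}$, where $\mathbf g_j\ne\mathbf 0$.

In phase II, $\mathsf{CBS}_j$ sends $\mathbf w_js_j+\mathbf x_j$, where $\mathbf x_j$ is its relaying signal. Its channels to the PU and to $\mathsf{CU}_m$ are $\mathbf h_{j0}^\dagger$ and $\mathbf h_{jm}^\dagger$. All noises are independent, white and circular Gaussian. Their variances are $N_1^p$ and $N_2^p$ at the PU, $N_{sj}$ at $\mathsf{CBS}_j$, and $N_m$ at $\mathsf{CU}_m$. As in [1], the CU symbols $s_j$ are i.i.d. $\mathcal{CN}(0,1)$, are independent of the primary and relaying signals, and act as noise at the PU.

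In [1], $\mathbf x_j=\mathbf A_j\mathbf r_j$. Here a *code* uses each phase $n$ times. The PBS encodes a uniform message $\Omega$ arbitrarily, and $\mathbf x_j^n$ is any function of $\mathbf r_j^n$ and private randomness. The PU decodes from both phases. The rate is $H(\Omega)/(2n)$, and the *correlation matrix* is $\langle\mathbf x\rangle$, where $\mathbf x=\mathsf{vec}(\mathbf x_1,\dots,\mathbf x_M)$.

Fix $\{\mathbf w_j\}$ and define $s=s_0/\sqrt{P_0}$ and

$$a_0=\frac{P_0|\mathbf h_0^{p\dagger}\mathbf f|^2}{N_1^p},\qquad a_j=\frac{P_0\|\mathbf g_j\|^2}{N_{sj}},\qquad \mathbf h_j=\frac{\mathbf h_{j0}}{\sqrt{N_2^p+\sum_k|\mathbf h_{k0}^\dagger\mathbf w_k|^2}}.$$

Let $\xi_j=\mathbf g_j^\dagger\mathbf r_j/(\sqrt{P_0}\|\mathbf g_j\|^2)$ be the matched filter output. The component of $\mathbf r_j$ orthogonal to $\mathbf g_j$ is independent noise, so we count it as private randomness. Scaling the PU's observations in the same way gives

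$$\xi_j=s+z_j\quad(0\le j\le M),\qquad y=\mathbf h^\dagger\mathbf x+z,\tag{2}$$

where $\mathbf h=\mathsf{vec}(\mathbf h_1,\dots,\mathbf h_M)$, $z_j\sim\mathcal{CN}(0,1/a_j)$ and $z\sim\mathcal{CN}(0,1)$. The PU observes $\xi_0$ and $y$, with $\xi_0$ absent if $a_0=0$.

A code has *rank one* if $\mathbf x_j(i)=\mathbf v_j\phi_{j,i}(\xi_j^n)$ for beams $\mathbf v_j$ and scalar, possibly randomized, maps $\phi_{j,i}$.

## B. Problem Formulation

A rate $r_0$ is *achievable under* $\mathbf Q\succeq\mathbf 0$ if there are codes with $n\to\infty$, rates at least $r_0-o(1)$, vanishing error probability, and $\langle\mathbf x\rangle\preceq\mathbf Q+o(1)\mathbf I$.

Let $\bar{\mathbf h}_m=\mathsf{vec}(\mathbf h_{1m},\dots,\mathbf h_{Mm})$. We consider two expressions for the relaying interference at $\mathsf{CU}_m$:

$$I_m(\mathbf Q)=\bar{\mathbf h}_m^\dagger\mathbf Q\bar{\mathbf h}_m\quad\text{(coherent)},\qquad I_m(\mathbf Q)=\sum_j\mathbf h_{jm}^\dagger\mathbf Q_{jj}\mathbf h_{jm}\quad\text{(additive)}.$$

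The coherent one is the actual interference power in the received signal [1, (3)]. The additive one is used in [1, (4)]. They agree if $M=1$, or after averaging over independent uniform phases on the CBS–CU links.

With CU signal-to-interference-plus-noise ratio (SINR) targets $\gamma_m$, the design problem is

$$\begin{aligned}P^\star(r_0)=\inf_{\{\mathbf w_j\},\mathbf Q}\ &\sum_j\|\mathbf w_j\|^2+\mathsf{trace}(\mathbf Q)\\ \text{s.t. }\ &r_0\text{ is achievable under }\mathbf Q,\\ &|\mathbf h_{mm}^\dagger\mathbf w_m|^2\ge\gamma_m\Big(\sum_{j\ne m}|\mathbf h_{jm}^\dagger\mathbf w_j|^2+I_m(\mathbf Q)+N_m\Big),\ \forall m.\end{aligned}\tag{3}$$

Restricting the additive version to $\mathbf x_j=\mathbf A_j\mathbf r_j$ and Gaussian $s_0$ gives [1, (7)].

# III. Rank-One Structure Under Coherent Interference

## A. Guarantee and Its Tightness

Fix a duty cycle $\delta\in(0,1]$, a threshold $\sigma>0$ and beams $\mathbf u=\mathsf{vec}(\mathbf u_1,\dots,\mathbf u_M)$. Call the CBSs in $\mathcal W=\{j\ge1:a_j<\sigma\}$ *weak*.

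The *decode-or-amplify* (DA) scheme uses $\lfloor\delta n\rfloor$ symbols of each phase. The PBS sends a codeword $s$ of energy at most $n$ from a capacity-achieving code for noise variance $1/\sigma$. A weak CBS sends $\mathbf u_j\xi_j$. Every other CBS decodes and sends $\mathbf u_js$. This is a rank-one code.

Let $\mathbf Z(\mathbf u)$ be block diagonal, with blocks $\mathbf u_j\mathbf u_j^\dagger/a_j$ for $j\in\mathcal W$ and zero otherwise. DA achieves the rate $\frac\delta2\log(1+\sigma/\delta)$ under $\mathbf Q$ if

$$\mathbf u\mathbf u^\dagger+\delta\mathbf Z(\mathbf u)\preceq\mathbf Q,\tag{4}$$

$$a_0+\frac{|\mathbf h^\dagger\mathbf u|^2}{1+\mathbf h^\dagger\mathbf Z(\mathbf u)\mathbf h}\ge\sigma.\tag{5}$$

Indeed, decoding errors at the CBSs have vanishing probability and change $\langle\mathbf x\rangle$ by $o(1)$. Without such errors, maximal-ratio combining (MRC) gives the PU the codeword in Gaussian noise of variance at most $1/\sigma$.

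**Theorem 1** *Let $r_0$ be achievable under $\mathbf Q$ by arbitrary codes. Then some $\mathbf u$ satisfies (4) and (5) in each of the following cases:*

*(a) $r_0>1$, $\delta=1$ and $\sigma=2^{r_0-1}-1$;*

*(b) $0<r_0\le4$ and $\delta=\sigma=2r_0/8.1$.*

*Consequently, DA achieves $\max\{(r_0-1)/2,\ r_0/8.1\}$ under the same $\mathbf Q$.*

*Proof:* See Appendix I. □

Because $\mathbf Q$ is preserved, so are all CU constraints, per-CBS and per-antenna power limits, and interference limits at any other receiver.

**Theorem 2** *For every $L\ge1$ there is a network with $M=3$, $N=2$, coherent interference and total CBS power budget 4 that has the following property. Subject to the CU constraints, the rate $\log(1+L)-\frac12$ is achievable, but rank-one codes achieve at most $\frac12\log(1+L)+3.1$.*

*Proof:* See Appendix II. □

Thus the factor $1/2$ belongs to the rank-one structure itself. No processing between the matched filter and the beam can improve it.

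## B. Physical Insights and a Simplified Formulation

To optimize DA, put $\mathbf Q=\mathbf u\mathbf u^\dagger+\delta\mathbf Z(\mathbf u)$ in (3) and replace the achievability constraint by (5), which reads

$$\Big|\sum_j\mathbf h_{j0}^\dagger\mathbf u_j\Big|^2\ge(\sigma-a_0)\Big(N_2^p+\sum_j|\mathbf h_{j0}^\dagger\mathbf w_j|^2+\sum_{j\in\mathcal W}\frac{|\mathbf h_{j0}^\dagger\mathbf u_j|^2}{a_j}\Big).$$

Rotating $\mathbf u$ and each $\mathbf w_m$ to make the useful amplitudes nonnegative gives an SOCP, as in [1], [10]. The threshold determines $\mathcal W$, so there is no search over relay modes. Let $P(\delta,\sigma)$ be the optimal value. Theorem 1(a) gives the following bounds.

**Corollary 1** *For $r_0>1$, $\ P(1,2^{r_0-1}-1)\le P^\star(r_0)\le P(1,2^{2r_0}-1)$.*

Decoding matters because CBSs can cancel each other's signals at a CU, but not each other's noise. Take $N=1$, $M=2k$, $a_0=0$ and $a_j=h_j=1$. Let $\mathbf Q$ be block diagonal with $k$ all-ones $2\times2$ blocks, so that paired CBSs must send the same signal. Then (4) forces every amplifying CBS to be silent. AF gives rate zero, whereas decoding gives $1/2$.

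In this example no $\sigma>1$ is feasible, so Theorem 1(a) implies $r_0\le2$ for all codes. However, a cut with $t$ CBSs on the PU's side leaves at least $k-t$ whole pairs on the other side. With Gaussian inputs its value is at least

$$\tfrac12\log(1+t)+\tfrac12\log\big(1+4\max\{k-t,0\}\big)\ge\tfrac12\log(1+k).$$

The cut-set bound therefore exceeds capacity by an unbounded factor.

# IV. Exact Results Under Additive Interference

In the formulation of [1], the cost and the CU constraints depend only on the blocks $\mathbf Q_{jj}$. We say that a rate is achieved *at no extra cost* if it is achievable under some $\mathbf Q'$ with $\mathbf Q'_{jj}\preceq\mathbf Q_{jj}$ for all $j$.

## A. Optimal Structure

**Theorem 3** *Every rate achievable under $\mathbf Q$ is achieved by rank-one codes at no extra cost. In the additive version of (3), the beams may also be restricted to the column space of $\mathbf H_j=[\mathbf h_{j0}\cdots\mathbf h_{jM}]$.*

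*Proof:* Given a code, let $\mathbf K_j=\langle\mathbf x_j\rangle$ and $\mathbf v_j=\mathbf K_j\mathbf h_j/(\mathbf h_j^\dagger\mathbf K_j\mathbf h_j)$, with $\mathbf v_j=\mathbf 0$ if the denominator vanishes. Replace $\mathbf x_j$ by $\mathbf v_j\mathbf h_j^\dagger\mathbf x_j$. The PU's observation is unchanged, and by (1) the new diagonal block is at most $\mathbf K_j$. Take $\mathbf Q'$ to be a limit point of the new correlation matrices. Finally, projecting $\mathbf v_j$ onto the column space of $\mathbf H_j$ changes no received signal and does not increase the power. □

This is the structure of [1, Theorem 1], now valid for all codes.

## B. The Loss of Linear Relaying

It remains to compare linear and arbitrary scalar maps. *Bursty AF* uses a fraction $\delta$ of each phase, with $\mathbf x_j=\mathbf u_j\xi_j$ at every CBS. For $\delta=1$ it is the scheme of [1]. Define

$$\psi(t)=\ln\frac{(1+t)^2}{1+2t},\qquad\kappa=\min_{t>0}\frac t{\psi(t)}=3.3607\ldots$$

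**Theorem 4** *Let $r_0$ be achievable under $\mathbf Q$. At no extra cost, AF with $\delta=1$ achieves $r_0/2-0.161$, and bursty AF achieves $r_0/\kappa$. The factors $1/2$ and $1/\kappa$ are optimal. The latter remains optimal if the CBSs may apply arbitrary linear maps to entire blocks.*

*Proof:* See Appendix III. □

The worst case for $\kappa$ is a single CBS with two equal weak hops. Additional CBSs, unequal channels and a direct link never increase the ratio beyond this value.

# V. Conclusion

We compared matched filtering and single-beam transmission with arbitrary relaying codes. The structure is optimal under additive interference. Under coherent interference it retains half of the capacity up to $0.5$ bps/Hz, and half is the best possible fraction. The best purely multiplicative constant for that case lies between 2 and 8.1 and is not determined here. As in [1], the PBS beam is fixed and the CU signals are treated as noise.

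# Appendix I. Proof of Theorem 1

## A. Two Lemmas

Fix a code and a set $\mathcal T$ of CBSs, and write $a(\mathcal T)=\sum_{j\in\mathcal T}a_j$. Let $A\ge a_0+a(\mathcal T)$. The side information $\mathcal G$ consists of

- the direct observation $\xi_0^n$;
- the observations and private randomness of the CBSs in $\mathcal T$;
- an auxiliary observation of $s^n$ in independent white Gaussian noise of inverse variance $A-a_0-a(\mathcal T)$.

MRC of these observations gives a sufficient statistic $\zeta=s+e$, where $e$ is white Gaussian with variance $1/A$. Let $B=\langle\mathbf h^\dagger\mathbf x-\mathsf E[\mathbf h^\dagger\mathbf x|\mathcal G]\rangle$.

**Lemma 1** *$\frac1nI(\Omega;\xi_0^n,y^n)\le\log(1+A)+\log(1+B)$.*

*Proof:* The mutual information is at most $I(\Omega;\mathcal G)+h(y^n|\mathcal G)-h(z^n)$. The first term is at most $n\log(1+A)$. The Gaussian maximum entropy bound, applied to $y^n-\mathsf E[y^n|\mathcal G]$, bounds the rest by $n\log(1+B)$. □

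By Fano's inequality, the left side is at least $2r_0-o(1)$ for codes achieving $r_0$.

Let $\mathbf m_j=\mathsf E[\mathbf x_j|s^n]$ and $\mathbf D_j=\langle\mathbf x_j-\mathbf m_j\rangle$.

**Lemma 2** *If $a_j\le A$, then $\langle\mathbf m_j-\mathsf E[\mathbf m_j|\mathcal G]\rangle\preceq(a_j/A)\mathbf D_j$.*

*Proof:* We use Gebelein's inequality [11]. If $G,G'$ are jointly Gaussian standard vectors with cross-covariance $\rho\mathbf I$, then $\mathrm{Var}(\mathsf E[F(G')|G])\le\rho^2\,\mathrm{Var}(F(G'))$ for every square-integrable $F$. This holds in every dimension, since the conditional expectation multiplies the Hermite component of degree $k$ by $\rho^k$.

Add independent white Gaussian noise $e'$ of variance $1/a_j-1/A$ to $\zeta$, and apply the map of $\mathsf{CBS}_j$ to the result. Average the output over $e'$ and over fresh private randomness. This defines a function $\hat{\mathbf x}_j$ of $\mathcal G$.

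Given $s^n$, the simulated input has the law of $\xi_j^n$, so $\hat{\mathbf x}_j$ has conditional mean $\mathbf m_j$. The noises $e$ and $e+e'$ have correlation coefficient $\sqrt{a_j/A}$. Apply Gebelein's inequality, given $s^n$, to each linear functional of each output symbol. Averaging over private randomness only lowers the variance, so $\langle\hat{\mathbf x}_j-\mathbf m_j\rangle\preceq(a_j/A)\mathbf D_j$. The conditional mean has an error matrix no larger than that of $\hat{\mathbf x}_j$. □

## B. Two Beamformers Extracted From a Code

Suppose that no $\mathbf u$ satisfies (4) and (5). By compactness, the same holds with $\langle\mathbf x\rangle$ in place of $\mathbf Q$ for every sufficiently long code in a sequence achieving $r_0$. Fix such a code. Call $\mathbf u$ *admissible* if $\mathbf u\mathbf u^\dagger+\delta\mathbf Z(\mathbf u)\preceq\langle\mathbf x\rangle$. Every admissible $\mathbf u$ violates (5), and $\mathbf u=\mathbf 0$ shows that $a_0<\sigma$.

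For $j\in\mathcal W$, put $d_j=\mathbf h_j^\dagger\mathbf D_j\mathbf h_j$ and $\mu_j=\min\{a_j,2d_j\}$. Define

$$\mathcal T=\{j\in\mathcal W:a_j<2d_j\},\qquad\mathcal J=\mathcal W\setminus\mathcal T,\qquad d=\sum_{j\in\mathcal J}d_j,$$

$$\mu=\sum_{j\in\mathcal W}\mu_j=a(\mathcal T)+2d,\qquad A=\max\{\sigma,\ \delta,\ a_0+a(\mathcal T)\}.$$

For a set $\mathcal S$, let $\mathbf D_{\mathcal S}$ be block diagonal, with blocks $\mathbf D_j$ on $\mathcal S$ and zero elsewhere.

*First beamformer.* The CBS outputs are independent given $s^n$, so $\mathbf D_{\mathcal W}\preceq\langle\mathbf x-\mathsf E[\mathbf x|s^n]\rangle\preceq\langle\mathbf x\rangle$. Let $c^2=1/(2\mu+2\delta)$. Set $\mathbf u_j=c\mu_j\mathbf D_j\mathbf h_j/d_j$ for weak $j$ with $d_j>0$, and $\mathbf u_j=\mathbf 0$ otherwise. By (1),

$$\mathbf u\mathbf u^\dagger\preceq c^2\Big(\sum_j\frac{\mu_j^2}{d_j}\Big)\mathbf D_{\mathcal W}\preceq2c^2\mu\,\mathbf D_{\mathcal W},\qquad\frac{\mathbf u_j\mathbf u_j^\dagger}{a_j}\preceq\frac{c^2\mu_j^2}{a_jd_j}\mathbf D_j\preceq2c^2\mathbf D_j.$$

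Hence $\mathbf u$ is admissible. Also $\mathbf h^\dagger\mathbf u=c\mu$ and $\mathbf h^\dagger\mathbf Z(\mathbf u)\mathbf h\le c^2\mu$. Since (5) fails,

$$\frac{\mu^2}{3\mu+2\delta}<\sigma-a_0.\tag{6}$$

*Second beamformer.* Form $\tilde{\mathbf x}$ from $\mathbf x$ by replacing $\mathbf x_j$ with $\mathbf m_j$ for $j\in\mathcal J$, and put $\mathbf U=\langle\tilde{\mathbf x}-\mathsf E[\tilde{\mathbf x}|\mathcal G]\rangle$. Given $s^n$, the differences $\mathbf x_j-\mathbf m_j$ for $j\in\mathcal J$ have mean zero and are independent of each other and of $(\tilde{\mathbf x},\mathcal G)$. Therefore

$$\mathbf U+\mathbf D_{\mathcal J}=\langle\mathbf x-\mathsf E[\mathbf x|\mathcal G]\rangle\preceq\langle\mathbf x\rangle,\qquad B=\mathbf h^\dagger\mathbf U\mathbf h+d.$$

Take $\mathbf u=\mathbf U\mathbf h/\sqrt{\mathbf h^\dagger\mathbf U\mathbf h}$, or $\mathbf u=\mathbf 0$ if the denominator vanishes. Then $\mathbf u\mathbf u^\dagger\preceq\mathbf U$. We have $\mathbf U_{jj}=\mathbf 0$ on $\mathcal T$, and Lemma 2 gives $\mathbf U_{jj}\preceq(a_j/A)\mathbf D_j$ on $\mathcal J$. Thus $\mathbf Z(\mathbf u)\preceq\mathbf D_{\mathcal J}/A$, and $\mathbf u$ is admissible because $A\ge\delta$.

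Since (5) fails and $A\ge\sigma$, we get $\mathbf h^\dagger\mathbf U\mathbf h\le\sigma(1+d/A)\le\sigma+d$. Hence

$$B\le\sigma+2d.\tag{7}$$

## C. Completion of the Proof

In case (a), (6) and $\mu^2/(3\mu+2)\ge\mu/3-2/9$ give $\mu\le3(\sigma-a_0)+\frac23$. By (7), $a_0+a(\mathcal T)+B\le4\sigma+\frac23$. Considering the three possible values of $A$ yields

$$(1+A)(1+B)\le\max\Big\{(1+\sigma)\big(\tfrac53+4\sigma\big),\ \tfrac{10}3+8\sigma,\ \big(\tfrac43+2\sigma\big)^2\Big\}<4(1+\sigma)^2=2^{2r_0}.$$

In case (b), (6) gives $\mu\le\frac12(3+\sqrt{17})\sigma$. Since $A\le\sigma+a(\mathcal T)$,

$$\log(1+A)+\log(1+B)\le\frac{2\sigma+\mu}{\ln2}\le8.03\,\sigma<2r_0.$$

Both gaps are independent of $n$, contradicting Lemma 1 and Fano's inequality.

The DA rates in the two cases are $(r_0-1)/2$ and $r_0/8.1$. For $r_0>4$ the first is the larger, which completes the proof. □

# Appendix II. Proof of Theorem 2

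We add an interference constraint to the two-relay configuration of [5]. Let $P_0$ and all noise variances be 1, and let $(a_0,a_1,a_2,a_3)=(0,L,L^2,1)$. With $\mathbf e_1,\mathbf e_2$ the standard basis, set

$$\mathbf h_{10}=L\mathbf e_1,\quad\mathbf h_{20}=\sqrt L\,\mathbf e_2,\quad\mathbf h_{13}=L\mathbf e_1,\quad\mathbf h_{23}=-L\mathbf e_1,\quad\mathbf h_{33}=\mathbf e_1.$$

All other phase II channels are zero. The CU targets are $\gamma_1=\gamma_2=0$ and $\gamma_3=1$.

*Achievability.* The PBS superposes two layers with powers $1-1/L$ and $1/L$. Their rates per phase I symbol approach $\log\frac{1+L}2$ and $\log(1+L)$. Then $\mathsf{CBS}_1$ can decode the first layer and $\mathsf{CBS}_2$ can decode both.

The layers are re-encoded as unit-power codewords $c_1,c_2$. Take $\mathbf x_1=c_1\mathbf e_1$, $\mathbf x_2=c_1\mathbf e_1+c_2\mathbf e_2$ and $\mathbf w_3=\mathbf e_1$, with all other signals zero. In the limit, the total power is at most 4 and $\mathsf{CU}_3$ sees no interference. The PU receives $Lc_1+\sqrt Lc_2+z$ and can decode both layers successively, because $1+L^2/(1+L)\ge(1+L)/2$. This gives $r_0=\log(1+L)-\frac12$.

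*Converse for rank-one codes.* Write $x_{jk}$ for the relaying signal on antenna $k$ of $\mathsf{CBS}_j$, and $\|x\|=\langle x\rangle^{1/2}$. We omit $o(1)$ terms.

The budget gives $\|x_{jk}\|\le2$, and the CU constraint gives $\|L(x_{11}-x_{21})+x_{31}\|\le2$. Hence $\|x_{11}-x_{21}\|\le4/L$. The PU receives $t=Lx_{11}+\sqrt Lx_{22}$ in noise of variance at least 1.

- If $\|x_{21}\|\le L^{-1/2}$, then $\|t\|\le4+3\sqrt L\le7\sqrt L$. Lemma 1 with empty $\mathcal G$ gives $2r_0\le\log(1+49L)$.
- Otherwise, rank one implies $x_{22}=cx_{21}$ with $|c|\le2\sqrt L$. Then $\|t-(L+c\sqrt L)x_{11}\|\le8$. Lemma 1 with $\mathcal T=\{1\}$ and $A=L$ gives $2r_0\le\log(1+L)+\log65$.

In both cases $r_0\le\frac12\log(1+L)+3.1$. □

# Appendix III. Proof of Theorem 4

## A. The AF Rate

Let $b_j^2=\mathbf h_j^\dagger\mathbf Q_{jj}\mathbf h_j$ and $b_0=\infty$. Discard indices with $a_j=0$ or $b_j=0$, since they contribute only $o(1)$ to the bounds below.

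Choose $\mathbf u_j=c_j\mathbf Q_{jj}\mathbf h_j/b_j^2$ with $c_j\ge0$. By (1), $\langle\mathbf u_j\xi_j\rangle\preceq\mathbf Q_{jj}$ if $c_j^2\le a_jb_j^2/(1+a_j)$. Thus AF attains the SINR

$$S=\max\left\{\frac{(\sum_{j\ge0}c_j)^2}{1+\sum_{j\ge0}c_j^2/a_j}\ :\ c_j^2\le\frac{a_jb_j^2}{1+a_j}\right\}.\tag{8}$$

Here maximizing over the unconstrained $c_0$ adds exactly the MRC term $a_0$. Note that $S$ is nondecreasing in every $a_j$ and $b_j$. Bursty AF achieves $\frac\delta2\log(1+S_\delta)$, where $S_\delta$ is (8) with all $a_j$ and $b_j^2$ divided by $\delta$.

**Lemma 3** *Let $V_0=2(2^{r_0}-1)$ and $F(t)=t^2/\max\{4,1+2t\}$. Then $S_\delta\ge F(V_0/\delta)$.*

*Proof:* By continuity, it suffices to show $S_\delta\ge F(V/\delta)$ for each $0<V<V_0$. An index with $\min\{a_j,b_j^2\}\ge V$ gives this bound by itself, so assume there is none.

*Step 1) Parameters.* Put $\bar a_j=\min\{a_j,V\}$ and $\bar b_j^2=\min\{b_j^2,\bar a_j\}$. Suppressing the index, choose $\alpha,\beta\in[0,1)$ with

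$$\bar a=\frac{V(1-\beta^2)}{\eta^2},\qquad\frac{\bar b}{\sqrt{\bar a}}=\frac{1-\alpha^2}\eta,\qquad\eta=1+\alpha\beta.$$

Such a pair exists. The second equation defines $\alpha$ continuously for $\beta\in[0,1]$, and $(1-\beta^2)/\eta^2$ then runs from 1 to 0. Our assumption gives $\alpha+\beta>0$. Moreover, $a>\bar a$ forces $\beta=0$, and $b>\bar b$ forces $\alpha=0$. Define

$$\nu=\frac{(1-\alpha^2)(1-\beta^2)}{\eta^2}=1-\frac{(\alpha+\beta)^2}{\eta^2},\qquad p=\frac{\beta(1-\alpha^2)}{\alpha+\beta},\qquad\theta=\frac{\beta\eta}{\alpha+\beta}.$$

Direct calculation gives

$$1-p=\frac{\alpha\eta}{\alpha+\beta},\quad1-\theta=\frac{\alpha(1-\beta^2)}{\alpha+\beta},\quad\theta\bar b=p\sqrt{\bar a},\quad\bar a(1-\alpha^2)=V\nu.\tag{9}$$

*Step 2) We show that $\sum_j\nu_j>1$.* Include each CBS in $\mathcal T$ independently with probability $p_j$, and use no auxiliary observation. Index 0 has $p_0=\theta_0=1$. Estimate $\mathbf h^\dagger\mathbf x$ by $\sum_{j\in\mathcal T}(\theta_j/p_j)\mathbf h_j^\dagger\mathbf x_j$, a shrunken Horvitz–Thompson estimator [12]. Splitting its error into variance and bias gives

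$$\mathsf E_{\mathcal T}[A+B]\le\sum_j\Big(p_j\bar a_j+\frac{1-p_j}{p_j}\theta_j^2\bar b_j^2\Big)+\Big(\sum_j(1-\theta_j)\bar b_j\Big)^2+o(1).$$

Indices with $p_j=\theta_j=0$ contribute zero to the first sum. The bars are justified because $a_j>\bar a_j$ implies $p_j=0$, and $b_j>\bar b_j$ implies $p_j=\theta_j=1$.

Suppose $\sum_j\nu_j\le1$. Then the last square is at most $\sum_j(1-\theta_j)^2\bar b_j^2/\nu_j$. By (9), each index contributes in total

$$\bar a\Big[1-(1-p)^2+\frac{\alpha^2(1-\alpha^2)(1-\beta^2)}{(\alpha+\beta)^2}\Big]=\bar a(1-\alpha^2)=V\nu.$$

Some $\mathcal T$ therefore has $A+B\le V+o(1)$. Lemma 1 gives $r_0\le\log(1+V/2)$, contradicting $V<V_0$.

*Step 3) Choice of gains.* The parameters $\alpha,\beta,\nu$ are invariant under a common scaling of all $a_j$, $b_j^2$ and $V$. It is therefore enough to show that $\sum_j\nu_j\ge1$ implies $S\ge F(V)$.

Put $\rho^2=V(1-\beta^2)+\eta^2$, so that $\bar a\bar b^2/(1+\bar a)=(V\nu/\rho)^2$. For any $q_j\ge\rho_j$ we may take $c_j=V\nu_j/q_j$ in (8). Using $1\le\sum_j\nu_j$ in the denominator,

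$$S\ge\frac{V^2X^2}{\sum_j\frac{\nu_j}{q_j^2}(1+2V-\ell_j)},\qquad X=\sum_j\frac{\nu_j}{q_j},\qquad\ell=1+V+V\alpha^2-q^2.$$

Thus $S\ge V^2/(1+2V)$ follows if we find $q_j$ and $\varepsilon_j$ with

$$X^2\ge\sum_j\frac{\nu_j}{q_j^2}(1-\varepsilon_j)\qquad\text{and}\qquad(1+2V)\varepsilon_j\le\ell_j\ \ \forall j.\tag{10}$$

*Step 4) The case $V\ge2$.* Take $q_*=\sqrt{1+V}$, $q=\max\{\rho,q_*\}$ and $\varepsilon=(q/q_*-1)^2$. The sum in (10) equals $2X/q_*-\sum_j\nu_j/q_*^2$, which is at most $X^2$.

Next, $\rho^2-q_*^2=2\alpha\beta+(\alpha^2-V)\beta^2\le2\alpha\beta-\beta^2\le\alpha^2$. So $g=q^2-q_*^2$ lies in $[0,\alpha^2]$, and

$$(1+2V)\varepsilon\le\frac{(1+2V)g^2}{4(1+V)^2}\le g\le V\alpha^2-g=\ell.$$

*Step 5) The case $\frac32\le V\le2$.* Take $q=\max\{\rho,\frac32\}$ and $\varepsilon=(1-\nu)(2-q)^2/4$. Since $\rho^2\le2(1-\beta^2)+(1+\beta)^2\le4$, the numbers $e_j=1/q_j-\frac12$ are nonnegative. Hence

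$$X^2=\Big(\tfrac12\sum_j\nu_j+\sum_j\nu_je_j\Big)^2\ge\sum_j\nu_j\big(\tfrac14+e_j+\nu_je_j^2\big)=\sum_j\frac{\nu_j}{q_j^2}(1-\varepsilon_j).$$

If $q=\frac32$, then $(1+2V)\varepsilon\le(1+2V)/16\le V-\frac54\le\ell$.

Otherwise $q=\rho$. Put $\tau=\alpha\beta$ and $\Delta=(\alpha-\beta)^2$. Then $\ell=V\Delta+\tau(2V-2-\tau)$, and $V\ge\frac32$ gives

$$\frac{4\ell}{1+2V}\ge\tfrac32\Delta+\tau(1-\tau),\qquad\text{while}\qquad4\varepsilon=\frac{(\Delta+4\tau)(2-q)^2}{(1+\tau)^2}.$$

We have $0\le2-q\le\min\{\frac12,1-\tau\}$, which settles the terms in $\Delta$. It remains to check $4(2-q)^2\le(1-\tau)(1+\tau)^2$. For $\tau\le\frac12$, the left side is at most 1 and the right side is at least 1. For $\tau\ge\frac12$, the left side is at most $2(1-\tau)$ and $(1+\tau)^2>2$. This proves (10).

*Step 6) The case $V<\frac32$.* Scale all $a_j$, $b_j^2$ and $V$ by $k=3/(2V)>1$. Step 5 gives gains $c_j'$ with SINR at least $9/16$. The gains $c_j'/k$ are feasible in the original network and give SINR at least $9/(16k^2)=V^2/4$. □

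## B. The Two Guarantees

Since $F(t)\ge t/2-\frac14$, Lemma 3 gives $\frac54(1+S)\ge S+\frac54\ge2^{r_0}$. The AF rate is therefore at least $\frac{r_0}2-\frac12\log\frac54\ge\frac{r_0}2-0.161$.

The derivative of $t\psi'(t)-\psi(t)$ has the sign of $1-2t^2$. This function starts at 0 and tends to $-\infty$, so it has one positive zero $t_*$, which minimizes $t/\psi(t)$. At $t=\frac32$ its value is $0.45-\ln\frac{25}{16}>0$. Hence $t_*>\frac32$ and $\ln(1+F(t_*))=\psi(t_*)$. Numerically, $t_*\approx1.535$.

If $0<V_0\le t_*$, take $\delta=V_0/t_*$. By Lemma 3 the rate is at least

$$\frac{\delta\psi(t_*)}{2\ln2}=\frac{V_0}{2\kappa\ln2}\ge\frac{r_0}\kappa.$$

If $V_0>t_*$, then $r_0>0.8$, and so $r_0/2-0.161\ge r_0/\kappa$.

## C. Optimality of the Factors

Take $M=N=1$ and $h_1=1$. First let $a_0=b_1^2=L$ and $a_1=(1+L)^2$. DF with an independent codebook achieves $\log(1+L)$, while AF achieves at most $\frac12\log(1+2L)$. So $1/2$ is optimal. A similar limitation of AF was observed in [5].

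Now let $a_0=0$ and $a_1=b_1^2=a$. DF achieves $\frac12\log(1+a)$. For any linear map on blocks, a singular value decomposition turns the network into $n$ parallel scalar AF channels with independent noises. Their two hops have signal-to-noise ratios $\lambda_i$ and $\lambda_i'$ with $\sum_i(\lambda_i+\lambda_i')\le n(2a+o(1))$. The mutual information in nats is at most

$$\sum_i\ln\frac{(1+\lambda_i)(1+\lambda_i')}{1+\lambda_i+\lambda_i'}\le\sum_i\psi\Big(\frac{\lambda_i+\lambda_i'}2\Big)\le\frac{n(a+o(1))}\kappa.$$

The ratio of the DF rate to the best linear rate is thus at least $\kappa\ln(1+a)/a$, which tends to $\kappa$ as $a\to0$. □

# References

[1] G. Zheng, S. H. Song, K.-K. Wong, and B. Ottersten, "Cooperative cognitive networks: Optimal, distributed and low-complexity algorithms," arXiv:1204.2651, 2012.

[2] R. Zhang and Y.-C. Liang, "Exploiting multi-antennas for opportunistic spectrum sharing in cognitive radio networks," arXiv:0711.4414, 2007.

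[3] B. Schein, "Distributed coordination in network information theory," Ph.D. dissertation, MIT, 2001.

[4] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813, 2010.

[5] C. Nazaroglu, A. Özgür, and C. Fragouli, "Wireless network simplification: The Gaussian N-relay diamond network," arXiv:1103.2046, 2011.

[6] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660, 2012.

[7] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

[8] T. Q. Duong and H.-J. Zepernick, "On the performance gain of hybrid decode-amplify-forward cooperative communications," *EURASIP J. Wireless Commun. Netw.*, 2009.

[9] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

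[10] A. Wiesel, Y. C. Eldar, and S. Shamai, "Linear precoding via conic optimization for fixed MIMO receivers," *IEEE Trans. Signal Process.*, vol. 54, 2006.

[11] H. Gebelein, "Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung," *Z. Angew. Math. Mech.*, vol. 21, 1941.

[12] D. G. Horvitz and D. J. Thompson, "A generalization of sampling without replacement from a finite universe," *J. Amer. Statist. Assoc.*, vol. 47, 1952.
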